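# A short proof of consistent model selection for the degree-corrected stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Cerqueira, Gallo, Leonardi and Vera states that a penalized marginal likelihood recovers the number of communities of a degree-corrected block model, eventually almost surely and without a known upper bound. We give a short, self-contained proof. A monotonicity property of Poisson laws rules out too many communities, and a single $2\times2$ determinant rules out too few. No likelihood is maximized and no marginal likelihood is evaluated. The proof is uniform in the vertex weights and gives an explicit error rate.

## 1. The theorem

**Poisson networks.** Let $\nu$ be a symmetric nonnegative $n\times n$ matrix. Write $P_\nu$ for the law of
$$X=Y+Y^{\mathsf T},\qquad Y_{ij}\sim\mathrm{Poisson}(\nu_{ij}/2)\ \text{ independently for }(i,j)\in[n]^2 .$$
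Thus $X_{ij}\sim\mathrm{Poisson}(\nu_{ij})$ for $i\ne j$, the entry $X_{ii}$ is twice the number of loops at $i$, and $\mathbb EX=\nu$. Call $\nu$ a *$k$-block matrix* if
$$\nu_{ij}=v_iv_j\Lambda_{y_iy_j}\tag{1}$$
for some labels $y\in[k]^n$, weights $v_i\ge0$ and symmetric nonnegative $k\times k$ matrix $\Lambda$. For such $\nu$, the law $P_\nu$ is the model of Karrer and Newman [10], whose likelihood is equation (2.6) of [1].

**The estimator.** The prior $\Pi_k$ generates a matrix (1) as follows.

- Draw class proportions from $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$ on $[k]$, and draw i.i.d. labels $y_i$ from these proportions.
- Independently in each nonempty class, of size $m$ say, draw the weights from $m\cdot\mathrm{Dirichlet}(\frac12,\dots,\frac12)$.
- Independently draw $\Lambda_{ab}\sim\mathrm{Gamma}(\frac12,1)$ for $a\le b$.

The marginal likelihood $p_k(x)=\int P_\nu(x)\,d\Pi_k$ is a probability distribution on networks. The estimator of [1], with ties broken arbitrarily, is
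$$\hat k_n=\operatorname*{arg\,max}_{1\le k\le n}\{\log p_k(X)-\mathrm{pen}(k)\},\qquad \mathrm{pen}(k)=(k^3+3kn)\log(n+1).$$

**The true model.** Fix $k_0\ge1$ and a positive probability vector $\pi$ on $[k_0]$. Fix a symmetric $k_0\times k_0$ matrix $B$ with positive entries and no two proportional columns. Let $\rho_n>0$ satisfy $\bar\rho=\sup_n\rho_n<\infty$. This includes both regimes of [1]: dense ($\rho_n$ constant) and semi-sparse ($\rho_n\to0$).

The labels $Z_1,\dots,Z_n$ are i.i.d. with law $\pi$. Put $V_a=\{i:Z_i=a\}$ and $n_a=|V_a|$. The weights $w_i\ge0$ may depend on $n$ and $Z$ in any way, subject only to
$$\sum_{i\in V_a}w_i=n_a\qquad(a\in[k_0]).$$
Given $(Z,w)$, the network has law $P_\mu$, where $\mu_{ij}=\rho_nw_iw_jB_{Z_iZ_j}$.

**Theorem.** *There is a constant $C=C(\pi,B)$ such that, if $\rho_n\ge C\log n/n$ for all large $n$, then almost surely $\hat k_n=k_0$ for all large $n$.*

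*More precisely, let $\alpha=\frac12\min_a\pi_a$. There is $K=K(k_0,\bar\rho)$ such that*
$$\mathbb P(\hat k_n\ne k_0\mid Z,w)\le e^{Kn}\,n^{-2n}\tag{2}$$
*whenever $\rho_n\ge C\log n/n$ and $\min_an_a\ge\alpha n$.*

The first assertion is Theorem 3.1 of [1].

## 2. Previous work and what is new

Wang and Bickel [14] and Ma, Su and Zhang [12] studied consistent estimation of $k_0$ in degree-corrected models when an upper bound on $k_0$ is known. Cerqueira and Leonardi [2] introduced the penalized marginal likelihood estimator without such a bound for the ordinary block model. Cerqueira, Gallo, Leonardi and Vera [1] extended it to the degree-corrected model.

The argument in [1] is the only previous one I know for this theorem. It consists of three propositions and nine lemmas. (Numbering and comments refer to the arXiv version.) It has two main parts.

1. It evaluates the integrated and maximized likelihoods for each labeling. It compares them by Gamma-function inequalities, on networks whose entries are at most $\log n$.
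2. It finds the limit of the profile likelihood and maximizes it over confusion matrices by a convexity argument. It then analyzes the merging of communities with the log-sum inequality.

Cerqueira, Leonardi and Matias [3] recently pointed out that the corresponding convexity claim in [2] and [14] is false. They repaired that step and proved consistency of penalized maximum likelihood with a penalty of order $k^3\log n$. Their theorem concerns the Bernoulli model without vertex weights. Its proof still compares maximized likelihoods, and it treats the dense and semi-sparse regimes separately. The convexity claim in [1] also fails, as Remark 3 below shows.

**What is new** is a proof that dispenses with both parts above.

- The first part is replaced by Lemma 1, which bounds the prior probability of one box and holds for every network.
- The second part is replaced by a determinant computation (Lemma 2) and a standard Chernoff bound (Lemma 3).

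The proof treats all densities at once. It also gives the bound (2), an explicit $C$, and uniformity over all weights, including hubs with weight of order $n$. It uses no result about block models. The only outside facts are the Gamma representation of the Dirichlet law, the Poisson moment generating function, the Markov and Hoeffding inequalities, and the Borel–Cantelli lemma.

**Borrowed ideas.** Combining a prior mass bound with a test goes back to Schwartz [13]. Chambaz and Rousseau [4] used this scheme for order estimation, and Jiang and Tokdar [9] used it for ordinary block models. The change of measure in (6) is standard in order estimation [1, 2, 7]. The cut norm comes from Frieze and Kannan [6], and its concentration was used for sparse networks by Guédon and Vershynin [8]. The observation that an underfitted partition must merge large parts of two communities appears in [5, 11].

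## 3. Proof

Rescaling $B$ and $\rho_n$ only changes the constants, so assume that $B_{ab}\le1$ for all $a,b$. Here $\bar\rho$ denotes the supremum after rescaling. Fix $n\ge k_0$, condition on $(Z,w)$, and write $\rho=\rho_n$. Constants in $O(\cdot)$ depend only on $k_0$ and $\bar\rho$.

### 3.1 The marginal likelihood dominates the true law

**Lemma 1.** *For every network $x$, we have $P_\mu(x)\le n^ne^{O(n)}\,p_{k_0}(x)$.*

*Proof.* If $0\le s\le t$, the Poisson probabilities satisfy $e^{-s}s^j/j!\le e^{t-s}\cdot e^{-t}t^j/j!$. Multiply these inequalities over the entries of $Y$, and sum over the values of $Y$ with $Y+Y^{\mathsf T}=x$. This gives
$$P_\mu(x)\le\exp\Big(\tfrac12\sum_{i,j}(\nu_{ij}-\mu_{ij})\Big)P_\nu(x)\qquad\text{whenever }\nu\ge\mu\text{ entrywise.}\tag{3}$$

We show that the prior puts enough mass just above $\mu$. Realize the Dirichlet weights by taking i.i.d. $\mathrm{Gamma}(\frac12,1)$ variables $g_1,\dots,g_n$, independent of $y$ and $\Lambda$, and letting $v_i$ be $g_i$ divided by the average of $g$ over the class of $i$. Put $\delta=1/n$, and let $E$ be the event that, for all $i,a,b$,
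$$y_i=Z_i,\qquad 0\le g_i-w_i\le\delta,\qquad 0\le\Lambda_{ab}-(1+\delta)^2\rho B_{ab}\le\delta .$$

On $E$, each class average of $g$ is at most $1+\delta$. Hence $v_i\ge w_i/(1+\delta)$, and so $\nu\ge\mu$. Since both $v$ and $w$ sum to $n_a$ over $V_a$,
$$\sum_{i,j}(\nu_{ij}-\mu_{ij})=\sum_{a,b}n_an_b(\Lambda_{ab}-\rho B_{ab})\le n^2(3\bar\rho+1)\delta=O(n).$$
Integrating (3) over $E$ therefore gives
$$\Pi_{k_0}(E)\,P_\mu(x)\le e^{O(n)}p_{k_0}(x).$$

It remains to bound $\Pi_{k_0}(E)$ from below. With a positive probability depending only on $k_0$, all class proportions exceed $1/(2k_0)$. Thus $\Pi_{k_0}(y=Z)\ge e^{-O(n)}$.

The other conditions confine $n+O(1)$ independent $\mathrm{Gamma}(\frac12,1)$ variables to intervals of length $\delta$, whose right endpoints sum to $n+O(1)$. Their density is $t^{-1/2}e^{-t}/\Gamma(\frac12)\ge\frac12e^{-2t}$. Hence
$$\Pi_{k_0}(E)\ge\delta^{\,n+O(1)}e^{-O(n)}\ge n^{-n}e^{-O(n)}.\qquad\square$$

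### 3.2 A test against fewer communities

In this subsection, assume that $k_0\ge2$ and $\min_an_a\ge\alpha n$. For an $n\times n$ matrix $H$, define the cut norm by
$$\|H\|=\max_{S,T\subseteq[n]}|H(S,T)|,\qquad H(S,T)=\sum_{i\in S,\,j\in T}H_{ij}.$$
Put
$$L=\rho n^2,\qquad \beta=\min_{a\ne b}\max_{c,d}|B_{ac}B_{bd}-B_{ad}B_{bc}|,\qquad \varepsilon=\frac{\alpha^4\beta}{32k_0^2}.$$
Then $\|\mu\|\le L$. Since no two rows of $B$ are proportional, $0<\beta\le1$, and so $0<\varepsilon<\frac14$.

**Lemma 2.** *If $\nu$ is a $k$-block matrix with $k<k_0$, then $\|\mu-\nu\|\ge4\varepsilon L$.*

*Proof.* Write $\nu$ as in (1), and let $w(S)=\sum_{i\in S}w_i$. For each true community $V_a$, choose a $y$-class that contains at least a fraction $1/k$ of its $w$-weight. Two communities $a\ne b$ must choose the same class. So there are sets $S\subseteq V_a$ and $T\subseteq V_b$ such that $y$ is constant on $S\cup T$ and $w(S),w(T)\ge\alpha n/k_0$.

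Choose $c,d$ with $|B_{ac}B_{bd}-B_{ad}B_{bc}|\ge\beta$, and put
$$\Delta(H)=\det\begin{pmatrix}H(S,V_c)&H(S,V_d)\\H(T,V_c)&H(T,V_d)\end{pmatrix}.$$
The rows of $\nu$ indexed by $S\cup T$ are multiples of a single vector, so $\Delta(\nu)=0$. On the other hand,
$$|\Delta(\mu)|=\rho^2\,w(S)\,w(T)\,n_cn_d\,|B_{ac}B_{bd}-B_{ad}B_{bc}|\ge32\varepsilon L^2 .$$

Suppose that $\|\mu-\nu\|<4\varepsilon L$. Then the entries of both determinants lie in $[0,2L]$, and corresponding entries differ by less than $4\varepsilon L$. Changing the four entries one at a time gives
$$|\Delta(\mu)-\Delta(\nu)|<4\cdot2L\cdot4\varepsilon L=32\varepsilon L^2,$$
a contradiction. $\square$

**Lemma 3.** *For every symmetric nonnegative $\nu$ and every $M\ge\|\nu\|$,*
$$P_\nu(\|X-\nu\|\ge\varepsilon M)\le2\cdot4^ne^{-\varepsilon^2M/8}.$$

*Proof.* Fix $S$ and $T$. Then $X(S,T)=\sum_{i,j}c_{ij}Y_{ij}$ with $c_{ij}\in\{0,1,2\}$. We have $c_{ij}^2\le2c_{ij}$, and $e^u-1-u\le u^2$ for $|u|\le1$. So for $|t|\le\frac12$,
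$$\log\mathbb E\,e^{t(X(S,T)-\nu(S,T))}=\sum_{i,j}(e^{tc_{ij}}-1-tc_{ij})\,\mathbb EY_{ij}\le2t^2\nu(S,T)\le2t^2M.$$
Apply Markov's inequality with $t=\pm\varepsilon/4$, and sum over the $4^n$ pairs $(S,T)$. $\square$

Now define
$$A=\{x:\|x-\mu\|<\varepsilon L\},\qquad \eta=2\cdot4^ne^{-\varepsilon^2L/8}.$$
Lemma 3 with $M=L$ gives
$$P_\mu(A^c)\le\eta.\tag{4}$$

Let $\nu$ be any $k$-block matrix with $k<k_0$. Put $D=\|\mu-\nu\|$ and $M=L+D$, so that $M\ge\|\nu\|$. By Lemma 2, $D\ge4\varepsilon L$. Every $x\in A$ therefore satisfies
$$\|x-\nu\|\ge D-\varepsilon L\ge\tfrac12D+\varepsilon L\ge\varepsilon M .$$
Since $M\ge L$, Lemma 3 gives $P_\nu(A)\le\eta$. Averaging over the prior,
$$p_k(A)\le\eta\qquad(k<k_0).\tag{5}$$

### 3.3 Proof of the theorem

If $\hat k_n(x)=k$, then $p_{k_0}(x)\le e^{\mathrm{pen}(k_0)-\mathrm{pen}(k)}p_k(x)$. Combine this with Lemma 1 and sum over $x$. For every set $F$ of networks,
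$$P_\mu(X\in F,\ \hat k_n=k)\le n^ne^{O(n)}\,e^{\mathrm{pen}(k_0)-\mathrm{pen}(k)}\,p_k(F).\tag{6}$$

*Too many communities.* For $k>k_0$ we have $\mathrm{pen}(k)-\mathrm{pen}(k_0)\ge3n\log n$. Let $F$ be the set of all networks, and sum (6) over the at most $n$ values of $k$:
$$P_\mu(\hat k_n>k_0)\le n^{-2n}e^{O(n)}.$$
This step needs no lower bound on $\rho$. If $k_0=1$, it already proves (2).

*Too few communities.* Let $k_0\ge2$ and take $C=24k_0/\varepsilon^2$. If $\rho\ge C\log n/n$, then $\eta\le n^{-3k_0n}e^{O(n)}$. For $k<k_0$ we have
$$\mathrm{pen}(k_0)-\mathrm{pen}(k)\le3(k_0-1)n\log n+O(n).$$
Use (4), and then (6) with $F=A$ together with (5):
$$P_\mu(\hat k_n<k_0)\le\eta+k_0\,n^{(3k_0-2)n}e^{O(n)}\,\eta\le n^{-2n}e^{O(n)}.$$
This proves (2).

*Almost sure convergence.* Each $n_a$ is binomial with mean at least $2\alpha n$. By Hoeffding's inequality and (2), for all large $n$,
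$$\mathbb P(\hat k_n\ne k_0)\le k_0e^{-2\alpha^2n}+e^{Kn}n^{-2n}.$$
The right side is summable. The Borel–Cantelli lemma completes the proof, however the networks for different $n$ are coupled. $\blacksquare$

## 4. Remarks

These remarks are not used in the proof.

**1. A smaller penalty suffices.** Take $\mathrm{pen}(k)=\gamma kn\log n$ with any fixed $\gamma>1$, and take $C=8\gamma k_0/\varepsilon^2$ when $k_0\ge2$. Section 3.3 then bounds both conditional error probabilities by $n^{-(\gamma-1)n}e^{O(n)}$. So this estimator is also strongly consistent.

**2. Loops.** We followed the likelihood (2.6) of [1], from which its marginal likelihood is computed. The hierarchical display in Section 3 of [1] gives loops the rate $\nu_{ii}$ instead of $\nu_{ii}/2$. The proof covers that convention too. Take $\mathbb EY_{ii}=\nu_{ii}$ and record each loop once, as $X_{ii}=Y_{ii}$. Then $\mathbb EX=\nu$ and $c_{ij}\in\{0,1,2\}$ still hold, and (3) holds with the factor $\frac12$ removed.

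**3. Two gaps that the proof avoids.** First, Lemma 5.6 of [1] asserts that eventually all $X_{ij}\le\log n$, but its proof omits the weights from the Poisson means. The assertion fails if some $w_i$ has order $n$, since $\mathbb EX_{ii}$ then has order $\rho_nn^2$. Lemma 1 needs no such truncation.

Second, the proof of Lemma 5.8 of [1] asserts that
$$G(R)=\sum_{a,b}N_{ab}\log\frac{N_{ab}}{(N\mathbf 1)_a(N\mathbf 1)_b},\qquad N=RBR^{\mathsf T},$$
is convex on the nonnegative $k\times k_0$ matrices $R$ with column sums $\pi$. For a counterexample, take $k=2$, $k_0=3$, uniform $\pi$, and
$$B=\begin{pmatrix}4&1&1\\1&2&3\\1&3&2\end{pmatrix},\qquad R=\frac13\begin{pmatrix}r\\ \mathbf 1^{\mathsf T}-r\end{pmatrix}.$$
Both $r=(0,1,0)$ and $r=(0,0,1)$ give $9N=\left(\begin{smallmatrix}2&4\\4&8\end{smallmatrix}\right)$. Their midpoint gives $9N=\left(\begin{smallmatrix}5/2&7/2\\7/2&17/2\end{smallmatrix}\right)$, which has the same row and column sums. For fixed margins, $\sum N_{ab}\log N_{ab}$ is uniquely minimized by the rank-one matrix. Hence $G$ is strictly larger at the midpoint than at both endpoints, and is not convex.
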